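\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}

\title{Lifshitz asymptotics for percolation Hamiltonians by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35 (primary), 35P15 (secondary)}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Samavat, Stollmann and Veseli\'c on the
integrated density of states of percolation Hamiltonians: a Lifshitz type upper
bound on graphs with polynomially bounded volume growth, and two-sided Lifshitz
tails on Cayley graphs of polynomial growth. Both upper bounds come from one
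application of the Cauchy--Schwarz inequality along paths that end at closed
sites. It bounds the random operator from below by a diagonal matrix, so that
counting low eigenvalues reduces to counting vertices.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the work \cite{SSV} of Samavat, Stollmann and Veseli\'c on
two random operators attached to site percolation on an infinite graph. The
first is the \emph{Anderson model} whose potential equals one at the closed
sites and zero elsewhere. The second is the \emph{percolation Hamiltonian}, for
which the closed sites are impenetrable. For both, the integrated density of
states (IDS) is expected to be exponentially small near zero energy. This
behaviour is known as a \emph{Lifshitz tail}.

For the Anderson model on $\ZZ^d$, the Lifshitz exponent $d/2$ was established
by Simon \cite{Simon}. For bond percolation on $\ZZ^d$, the subcritical phase
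was treated in \cite{KM} and the supercritical phase in \cite{MS}. Subcritical
percolation on Cayley graphs was studied in \cite{AV}. The paper \cite{SSV}
obtains the exponent $d/2$ on all Cayley graphs with growth exponent $d$, in
every phase. It also proves an upper bound with exponent $\delta/(d+1)$ on
graphs without any symmetry, along sequences of sets of $\delta$-dimensional
density.

The proof in \cite{SSV} cuts the graph into Vorono\"{\i} cells and decouples
them by Neumann bracketing. It then bounds the spectral gap of each cell by an
isoperimetric argument, estimates the lowest eigenvalue of the cell by the
analytic perturbation method of \cite{St}, and applies Hoeffding's inequality.
The recent work \cite{SWZ} on Ahlfors regular graphs has a similar plan, with
Temple's inequality in place of perturbation theory and with a gap estimate for
balls as a hypothesis. An elementary treatment of the Bernoulli--Anderson model
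in dimension one is given in \cite{BBW}.

Here we prove both results of \cite{SSV} with no cells, no spectral gap and no
perturbation theory. We join vertices to closed sites by short paths that do not
overlap too much. Lemma~\ref{lem:paths} says that there are then no more low
eigenvalues than there are vertices at which few paths start. On a general graph
we use one path from each vertex to a nearby closed site. On a Cayley graph we
use translates of fixed paths, leading to all nearby closed sites. The general
bound comes out with a better constant and on a larger energy interval than in
\cite{SSV}.

The ingredients of the lemma have a history. The closest result is that of Lenz,
Stollmann and Stolz \cite{LSS}. If every vertex is within distance $R$ of an
obstacle, they bound the Dirichlet Laplacian from below by
$(R\sup_x|B_R(x)|)^{-1}$, using Cauchy--Schwarz along a path and a
Vorono\"{\i} decomposition. Our argument on Cayley graphs is related to the
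spatial averaging of the potential due to Bourgain and Kenig \cite[Section
4]{BK}, used on $\ZZ^d$ by Rojas-Molina \cite{RM}. These arguments bound the
bottom of the spectrum when obstacles are present everywhere. We instead allow
exceptional vertices and charge one eigenvalue to each of them, which is what
makes cells unnecessary. Summing over paths of bounded overlap is the canonical
path method \cite{JS,DS}, and the use of translated paths on groups is familiar
from \cite{BS,CSC}. Counting eigenvalues by comparison with an effective
potential is in the spirit of \cite{Fe}. None of these results is used in the
proofs below.

\section{Preliminaries}

Let $G$ be a simple graph of bounded degree with countable vertex set $V$ and
graph distance $d(\cdot,\cdot)$. For real $r\ge0$ let $B_r(x)$ be the set of
vertices at distance at most $r$ from $x$. For $x\in F\subseteq V$ let
$B_r^F(x)$ be the corresponding ball in the subgraph induced by $F$. A
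\emph{path} is a sequence $x_1,\dots,x_\ell$ of distinct vertices in which
consecutive ones are adjacent. The case $\ell=1$ is allowed.

Fix $p\in(0,1)$ and put $q=1-p$. Each vertex is \emph{open} with probability $p$
and \emph{closed} with probability $q$, independently of the others. We write
$\omega$ for the configuration and $W_\omega$ for the indicator function of the
closed sites. For finite $F\subseteq V$, the Anderson Hamiltonian $h^F_\omega$
with Neumann boundary conditions is the operator on $\ell^2(F)$ given by
\begin{equation}\label{eq:form}
(h^F_\omega f\mid f)=\sum_{\text{edges }\{x,y\}\subseteq F}|f(x)-f(y)|^2
+\sum_{x\in F\text{ closed}}|f(x)|^2 .
\end{equation}
The percolation Hamiltonian $H^F_\omega$ is the operator obtained by restricting
this form to the functions that vanish at the closed sites. For $F=V$ the same
definitions give bounded operators $h_\omega$ and $H_\omega$.

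For a Hermitian matrix $A$, let $n(E;A)$ be the number of eigenvalues in
$(-\infty,E]$, counted with multiplicity. The only spectral theory needed for
our estimates is the min-max principle: $n(E;A)$ is the largest dimension of a
subspace on which $(Af\mid f)\le E\|f\|^2$. In particular, $A\ge A'$ implies
$n(E;A)\le n(E;A')$, and
\begin{equation}\label{eq:Hh}
n(E;H^F_\omega)\le n(E;h^F_\omega).
\end{equation}

\begin{remark}
There are several ways to write the Dirichlet condition at the closed sites. We
use only \eqref{eq:Hh} and the following fact: the form of $H_\omega^F$ equals
the first sum in \eqref{eq:form} whenever the support of $f$ and all its
neighbours are open and lie in $F$. Both properties also hold for the variants
considered in \cite{SSV}, so these are covered as well.
\end{remark}

\section{Upper spectral bounds under a polynomial growth condition}

Suppose that there are $d\ge0$ and $b>0$ with
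\begin{equation}\label{eq:growth}
|B_r(x)|\le b\,r^d\qquad\text{for all }x\in V\text{ and }r=1,2,\dots
\end{equation}
The same bound then holds for all real $r\ge1$. The IDS need not exist in this
generality. As in \cite{SSV}, we take a sequence $\cF=(F_j)_{j\in\NN}$ of
nonempty finite subsets of $V$ and put
\[
\bar N_\cF(E,h)=\limsup_{j\to\infty}\frac{\bE\,n(E;h_\omega^{F_j})}{|F_j|},
\]
and likewise for $H$. For $\delta,\eta>0$, the sequence $\cF$ has
\emph{$\delta$-dimensional density $\eta$} if, for every $r\ge0$,
\begin{equation}\label{eq:density}
\frac{|\{x\in F_j: |B_r^{F_j}(x)|\ge\eta r^\delta\}|}{|F_j|}\longrightarrow1
\qquad\text{as }j\to\infty .
\end{equation}

\begin{theorem}\label{thm:general}
Let $G$ satisfy \eqref{eq:growth} and let $\cF$ have $\delta$-dimensional
density $\eta$. Then, for all $0<E<1$,
\[
\bar N_\cF(E,H)\le\bar N_\cF(E,h)\le\exp\bigl[-\gamma E^{-\frac{\delta}{d+1}}\bigr],
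\qquad\text{where }\gamma=\eta\,|\ln p|\,(3b)^{-\frac{\delta}{d+1}} .
\]
\end{theorem}

In \cite{SSV} this is proved for $\alpha\in(0,1-p)$ and $E\le\alpha^2/42$, with
the constant
\[
\gamma(\alpha)=\eta\,2^{-\delta}
\Bigl(\frac{\alpha^2}{84\,b}\Bigr)^{\frac{\delta}{d+1}}(1-p-\alpha)^2 .
\]
Since $|\ln p|\ge1-p\ge(1-p-\alpha)^2$, we have $\gamma\ge\gamma(\alpha)$. Thus
Theorem~\ref{thm:general} contains that result, including its constant. (The
case $p=0$ is trivial, since then $h^F_\omega\ge1$.)

The idea is to show that there are no more eigenvalues below $E$ than there are
vertices far from every closed site. This will follow from a deterministic
lemma, which also serves in the next section.

\begin{lemma}\label{lem:paths}
Fix $\omega$, a finite set $F\subseteq V$ and $K,L>0$. Let $\Gamma$ be a set of
paths in $F$, each ending at a closed site. Suppose that each path has at most
$L$ vertices and that each vertex lies on at most $K$ paths. Let $u(x)$ be the
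number of paths in $\Gamma$ that start at $x$. Then, for every $E$,
\[
n(E;h^F_\omega)\le\bigl|\{x\in F: u(x)\le KLE\}\bigr| .
\]
\end{lemma}

\begin{proof}
Let $f\in\ell^2(F)$. For a path $x_1,\dots,x_\ell$ in $\Gamma$, the value
$f(x_1)$ is the sum of the $\ell\le L$ numbers $f(x_1)-f(x_2)$, \dots,
$f(x_{\ell-1})-f(x_\ell)$, $f(x_\ell)$. By Cauchy--Schwarz,
\[
|f(x_1)|^2\le L\Bigl(\sum_{i=1}^{\ell-1}|f(x_i)-f(x_{i+1})|^2+|f(x_\ell)|^2\Bigr).
\]
Since $x_\ell$ is closed, the bracket consists of distinct terms of
\eqref{eq:form}. When we sum over $\Gamma$, each term of \eqref{eq:form} occurs
at most $K$ times. Hence
\[
\sum_{x\in F}u(x)|f(x)|^2\le KL\,(h^F_\omega f\mid f).
\]
So $h^F_\omega$ is bounded below by the diagonal matrix with entries
$u(x)/(KL)$, and the min-max principle gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $r=(3bE)^{-1/(d+1)}$ and let $F=F_j$. For each $x\in F$ such that
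$B_r^F(x)$ contains a closed site, choose one path in $F$ with at most $r$ edges
from $x$ to a closed site. Let $\Gamma$ be the set of these paths.

The path starting at $x$ can contain a vertex $v$ only if $x\in B_r(v)$. If
$r\ge1$, we may therefore take $K=br^d$ and $L=2r$, which gives $KLE=2/3$. If
$r<1$, we may take $K=L=1$, which gives $KLE=E$. In both cases $KLE<1$, so
Lemma~\ref{lem:paths} yields
\[
n(E;h^F_\omega)\le\bigl|\{x\in F:\text{all sites of }B^F_r(x)\text{ are open}\}\bigr| .
\]
Taking expectations,
\[
\bE\,n(E;h^F_\omega)\le\sum_{x\in F}p^{|B^F_r(x)|}
\le|F|\,p^{\eta r^\delta}+\bigl|\{x\in F:|B_r^F(x)|<\eta r^\delta\}\bigr| .
\]
Divide by $|F|$ and let $j\to\infty$. By \eqref{eq:density} we get
$\bar N_\cF(E,h)\le p^{\eta r^\delta}$, which is the asserted bound. The
inequality for $H$ follows from \eqref{eq:Hh}.
\end{proof}

\begin{remark}
The proof in \cite{SSV} passes through an estimate for the lowest eigenvalue
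$E_1$ of $h^U_\omega$, where $U$ is finite and connected and its Laplacian has
spectral gap $\vartheta$. We do not need this estimate, but it too has a direct
proof. Let $\alpha\in(0,q)$ and suppose $E_1\le\alpha^2\vartheta/42$. Write a
normalized ground state as $f=c+g$, with $c$ constant and $g\perp1$. Then
$\|W_\omega f\|^2+\vartheta\|g\|^2\le E_1$, so $\|g\|^2\le1/42$. The proportion
$w$ of closed sites in $U$ therefore satisfies
\[
\tfrac{41}{42}\,w\le\|W_\omega c\|^2\le(\|W_\omega f\|+\|g\|)^2
\le(1+\vartheta^{-1})E_1\le\tfrac{1+\vartheta}{42}\,\alpha^2 .
\]
For $\vartheta\le40$ this forces $w\le\alpha$, which has probability at most
$\exp[-(q-\alpha)^2|U|]$ by Hoeffding's inequality \cite{Ho}. Some bound on
$\vartheta$ is necessary here, although none is stated in \cite{SSV}: always
$E_1\le1$, whereas $\vartheta=|U|$ for a complete graph.
\end{remark}

\section{Application to Cayley graphs}

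On a Cayley graph we can send many paths from each vertex and still control
their overlap. This improves the exponent to $d/2$.

Let $G$ be an infinite group with a finite symmetric generating set $S$ that
does not contain the identity $\id$. Its Cayley graph has the edges $\{g,gs\}$
with $g\in G$ and $s\in S$. Left translations are graph automorphisms, and
$B_r(x)=xB_r$, where $B_r=B_r(\id)$. We assume that $G$ has polynomial growth
with \emph{growth exponent} $d$, that is, there are $a,b>0$ with
\begin{equation}\label{eq:twosided}
a\,r^d\le|B_r|\le b\,r^d\qquad\text{for all real }r\ge1 .
\end{equation}
By the theorems of Gromov \cite{Gr} and Bass \cite{Ba}, every group of
polynomial growth has such an exponent.

For finite $F\subseteq G$ write $F^{(r)}=\{x\in F: xB_r\subseteq F\}$. Since $G$
is amenable, it has a F\o lner sequence $(F_j)$, which means that
$|F_j^{(r)}|/|F_j|\to1$ for every $r$. The IDS $N(E,h)$ is the distribution
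function of the expected spectral measure of $h_\omega$ at a vertex, and
\begin{equation}\label{eq:ids}
N(E,h)=\lim_{j\to\infty}\frac{\bE\,n(E;h^{F_j}_\omega)}{|F_j|}
\end{equation}
at each of its continuity points. The same holds for $N(E,H)$, a closed vertex
contributing the zero measure; see \cite{Ve}. (Indeed, the moments converge,
because the $k$th powers of $h_\omega^F$ and $h_\omega$ have the same diagonal
entries on $F^{(k+1)}$, and likewise for $H$.) The bounds below are continuous
in $E$ and the IDS is right continuous, so it suffices to prove them where
\eqref{eq:ids} holds.

\begin{theorem}\label{thm:cayley}
Let $G$ be a Cayley graph with growth exponent $d$, and let $p\in(0,1)$. There
are $\gamma,\tilde\gamma>0$ such that, for $0<E<q/64$,
\[
\exp\bigl[-\tilde\gamma E^{-\frac d2}\bigr]\le N(E,H)\le N(E,h)
\le\exp\bigl[-\gamma E^{-\frac d2}\bigr].
\]
\end{theorem}

The middle inequality follows from \eqref{eq:Hh}. The upper bound is a second
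application of Lemma~\ref{lem:paths}. The lower bound is the usual trial
function argument (compare \cite{AV}), which we include for completeness.

\begin{proof}[Proof of the upper bound]
Let $r$ be the largest integer with $(r+1)^2E\le q/4$. Since
$\sqrt{q/(4E)}\ge4$, we have $r\ge\sqrt{q/(4E)}-2\ge\sqrt{q/(16E)}\ge2$. Put
$m=|B_r|$ and $F=F_j$. For each $g\in B_r$ fix a shortest path $\pi_g$ from
$\id$ to $g$, and let
\[
\Gamma=\{x\pi_g: x\in F^{(r)},\ g\in B_r,\ xg\text{ closed}\}.
\]
These paths lie in $F$ and have at most $L=r+1$ vertices. A vertex $v$ lies on
$x\pi_g$ only if $x=vy^{-1}$ for some vertex $y$ of $\pi_g$. For each $g$ this
leaves at most $r+1$ choices of $x$, so we may take $K=(r+1)m$. Then
$KLE\le qm/4$.

For $x\in F^{(r)}$, the number $u(x)$ counts the closed sites among the $m$
sites of $xB_r$. By Markov's inequality and independence,
\[
\bP\{u(x)\le qm/4\}\le2^{qm/4}\,\bE\,2^{-u(x)}=2^{qm/4}(1-q/2)^m\le e^{-qm/4}.
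\]
Lemma~\ref{lem:paths} now gives
\[
\bE\,n(E;h^F_\omega)\le|F|\,e^{-qm/4}+|F\setminus F^{(r)}| ,
\]
and hence $N(E,h)\le e^{-qm/4}$. Since $m\ge a\,(q/(16E))^{d/2}$, the claim
holds with $\gamma=\frac{aq}{4}\,(q/16)^{d/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Put $C=2^{d+2}|S|\,b/a$ and $r=\lceil\sqrt{C/E}\,\rceil$, so that
$2\le r\le2\sqrt{C/E}$. Let $F=F_j$ and choose a maximal set
$X\subseteq F^{(r)}$ such that the balls $xB_r$, $x\in X$, are disjoint. The
balls $xB_{2r}$ then cover $F^{(r)}$, so $|X|\ge|F^{(r)}|/|B_{2r}|$.

For each $x\in X$ such that all sites of $xB_r$ are open, let
$\varphi_x(y)=\max\{r-d(x,y),0\}$. This function changes only along edges
inside $xB_r$, and there by at most one. It is at least $r/2$ on $xB_{r/2}$. By
\eqref{eq:twosided},
\[
\frac{(H^F_\omega\varphi_x\mid\varphi_x)}{\|\varphi_x\|^2}
\le\frac{|S|\,|B_r|}{(r/2)^2\,|B_{r/2}|}\le\frac{C}{r^2}\le E .
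\]
The balls are disjoint, so the $\varphi_x$ are orthogonal both in $\ell^2$ and
for the form, and the same bound holds on their span. By the min-max principle,
$\bE\,n(E;H^F_\omega)\ge|X|\,p^{|B_r|}$. Therefore
\[
N(E,H)\ge\frac{p^{|B_r|}}{|B_{2r}|}\ge(p/e)^{|B_{2r}|}.
\]
Since $|B_{2r}|\le b\,(16C/E)^{d/2}$, the claim holds with
$\tilde\gamma=(1+|\ln p|)\,b\,(16C)^{d/2}$.
\end{proof}

Taking logarithms twice in Theorem~\ref{thm:cayley}, we recover the Lifshitz
exponents
\[
\lim_{E\searrow0}\frac{\ln|\ln N(E,H)|}{|\ln E|}
=\lim_{E\searrow0}\frac{\ln|\ln N(E,h)|}{|\ln E|}=\frac d2 .
\]

\end{document}
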